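\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Shortest odd cycles and isometric cycles\\ in graphs of every order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every odd $k\ge 7$ and every $n\ge k$, we prove that among the $n$-vertex graphs with no odd cycle shorter than $k$, the balanced blow-ups of $C_k$, and no other graphs, contain the most $k$-cycles. This settles the Erd\H{o}s pentagon problem for all longer odd cycles and all orders. Grzesik and Kielak had found the maximum when $k$ divides $n$, and Beke and Janzer when $n$ is large in terms of $k$. We deduce the result from a theorem with no forbidden subgraphs: for all $k\ge 7$ and all $n$, we determine the largest number of isometric $k$-cycles in an $n$-vertex graph, together with all extremal graphs.
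\end{abstract}

\section{Introduction}

The pentagon problem of Erd\H{o}s~\cite{Erdos} asks for the largest number of $5$-cycles in a triangle-free graph on $n$ vertices. It has a counterpart for every odd $k$: how many $k$-cycles can an $n$-vertex graph contain if it has no shorter odd cycle? The natural candidate is a \emph{balanced blow-up} of $C_k$. This graph consists of $k$ independent sets in cyclic order, with sizes differing by at most one, and of all edges between consecutive sets. Choosing one vertex from each set gives
\[
p_k(n)=\prod_{i=0}^{k-1}\left\lfloor\frac{n+i}{k}\right\rfloor
\]
cycles of length $k$.

For $k=5$, the upper bound $(n/5)^5$ is due to Grzesik~\cite{Grzesik} and to Hatami, Hladk\'y, Kr\'al', Norin and Razborov~\cite{HHKNR}. Lidick\'y and Pfender~\cite{LP} showed that the maximum equals $p_5(n)$ for every $n$. For odd $k\ge 7$, Grzesik and Kielak~\cite{GK} proved the upper bound $(n/k)^k$, which is attained when $k$ divides $n$. Beke and Janzer~\cite{BJ} obtained the exact value for large $n$, even when $C_{k-2}$ is the only forbidden cycle.

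\begin{theorem}[\cite{BJ,GK}]\label{prev}
Let $k\ge 7$ be odd, and let $n$ be a multiple of $k$ or sufficiently large in terms of $k$. Then an $n$-vertex graph with no odd cycle shorter than $k$ has at most $p_k(n)$ cycles of length~$k$.
\end{theorem}

We remove the assumption on $n$. For $k=5$, the M\"obius ladder on $8$ vertices is an additional extremal graph (see~\cite{LP}). Longer cycles turn out to have no such exception.

\begin{theorem}\label{girth}
Let $k\ge 7$ be odd and let $n\ge k$. An $n$-vertex graph with no odd cycle shorter than $k$ has at most $p_k(n)$ cycles of length $k$. Equality holds exactly for the balanced blow-ups of~$C_k$.
\end{theorem}

A cycle $C$ in a graph $G$ is \emph{isometric} if any two of its vertices have the same distance in $C$ as in $G$. Shortest odd cycles are isometric, and the upper bound needs no other property of them.

\begin{theorem}\label{main}
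Let $n\ge k\ge 7$. Every $n$-vertex graph has at most $p_k(n)$ isometric $k$-cycles. Equality holds exactly for the graphs obtained from a balanced blow-up of $C_k$ by adding an arbitrary set of edges inside the parts.
\end{theorem}

Isometric cycles are induced. Thus Theorem~\ref{main} is an exact metric analogue of the conjecture of Pippenger and Golumbic~\cite{PG} that, for $k\ge5$, an $n$-vertex graph has at most $n^k/(k^k-k)$ induced $k$-cycles. Kr\'al', Norin and Volec~\cite{KNV} proved the bound $2(n/k)^k$ for induced cycles, and we know of no better published bound for isometric cycles in arbitrary graphs.

Theorem~\ref{main} does not extend to $k=5$ or $k=6$. Every induced pentagon is isometric, so iterated blow-ups exceed $p_5(n)$; the maximum in that case is determined in~\cite{LMP}. The cube has $4=p_6(8)$ isometric hexagons, so the description of the extremal graphs fails for $k=6$. We do not determine the maximum number of isometric hexagons.

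Our plan is taken from Lidick\'y and Pfender~\cite{LP}. They compare two errors. Rounding the sizes of the parts changes the number of cycles only to second order, whereas vertices that are not clones of a vertex of a typical cycle cause a loss of first order. An extremal graph therefore contains a cycle for which all vertices are clones.

Their first-order inequality comes from a flag algebra computation. We obtain ours by hand, with the weighting method of~\cite{KNV}. Grzesik and Kielak~\cite{GK} refined that method by choosing the vertices of a cycle out of order and using distances to restrict the choices. We add three ingredients. The second vertex is chosen at distance three from the first, which makes forbidden subgraphs unnecessary. The inequality of means is applied in an integer form, which keeps the rounding error from growing with $k$. Finally, when $n$ is small compared with $k^2$, the averaging leaves a few exceptional vertices, and we show that each of them can occupy only one position on a cycle. The proofs do not use Theorem~\ref{prev}.

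We write $d(u,v)$ for the distance in $G$, which may be infinite, and $\|i\|$ for the distance from $i$ to $0$ in the cycle $\Z_k$. Logarithms are natural. A \emph{labeling} of a $k$-cycle is one of the $2k$ ways to list its vertices in cyclic order as $(v_i)_{i\in\Z_k}$. The cycle is isometric when $d(v_i,v_j)=\|i-j\|$ for all $i$ and $j$.

Let $C=(v_i)_{i\in\Z_k}$ be an isometric cycle. A vertex $w$ is a \emph{clone} of $v_i$ if
\[
d(w,v_j)=\|i-j\|\qquad\text{for all } j\ne i.
\]
In particular, $v_i$ is a clone of itself. The neighbors on $C$ of a clone of $v_i$ are $v_{i-1}$, $v_{i+1}$ and possibly $v_i$. Hence, for $k\ge7$, no vertex is a clone of two different vertices of $C$. A vertex that is not a clone of any vertex of $C$ is a \emph{stray} of $C$.

\section{Proof of Theorems~\ref{girth} and~\ref{main}}

The main step is to find one cycle with few strays.

\begin{lemma}\label{core}
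Let $n\ge k\ge 7$ and $q=\lfloor n/k\rfloor$. If an $n$-vertex graph has at least $p_k(n)$ isometric $k$-cycles, then one of them has at most
\[
\frac k8\log\left(1+\frac1q\right)
\]
strays. In particular, this cycle has fewer than $k/11$ strays, and it has none if $q\ge k/8$.
\end{lemma}

Such a cycle determines where all other isometric $k$-cycles lie.

\begin{lemma}\label{partition}
Let $k\ge 7$, and suppose that some isometric $k$-cycle of $G$ has fewer than $k/11$ strays. Then $V(G)$ has a partition $(W_i)_{i\in\Z_k}$ such that every isometric $k$-cycle of $G$ has a labeling $(u_i)_{i\in\Z_k}$ with $u_i\in W_i$ for all $i$.
\end{lemma}

We first derive the two theorems from these lemmas.

\begin{proof}[Proof of Theorem~\ref{main}]
Take a balanced blow-up of $C_k$ and add any edges inside the parts. Two vertices in distinct parts $i$ and $j$ are at distance $\|i-j\|$, so this graph has at least $p_k(n)$ isometric $k$-cycles.

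Conversely, let $G$ be an $n$-vertex graph with $c\ge p_k(n)$ isometric $k$-cycles. Lemmas~\ref{core} and~\ref{partition} give a partition $(W_i)_{i\in\Z_k}$ with
\[
p_k(n)\le c\le\prod_{i\in\Z_k}|W_i|\le p_k(n).
\]
Thus $c=p_k(n)$. Equality in the last step means that the sizes of the parts differ by at most one. Equality in the middle step means that every sequence $(u_i)_{i\in\Z_k}$ with $u_i\in W_i$ is a labeled isometric cycle. Hence two vertices in distinct parts are adjacent if and only if their parts are consecutive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{girth}]
Let $G$ have no odd cycle shorter than $k$. Suppose that two vertices of a $k$-cycle are joined by a path shorter than both arcs between them. The path and the two arcs form two closed walks of length less than $k$. One of these walks is odd and so contains an odd cycle, a contradiction.

Hence every $k$-cycle of $G$ is isometric, and Theorem~\ref{main} gives the bound. If equality holds, then $G$ is a balanced blow-up of $C_k$, since an edge inside a part would lie in a triangle. Conversely, a balanced blow-up of $C_k$ has no odd cycle shorter than $k$ and attains the bound.
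\end{proof}

To prove Lemma~\ref{core}, we build a labeled cycle by filling its positions in the order
\begin{equation}\label{order}
0,\ 3,\ 1,\ 2,\ 4,\ 5,\ \ldots,\ k-1.
\end{equation}
For a labeled isometric cycle $L=(u_i)_{i\in\Z_k}$ and $1\le j\le k-1$, define the set of candidates for position $j$ by
\[
A_j(L)=\{w\in V(G): d(w,u_i)=\|i-j\|\text{ for every $i$ that precedes $j$ in~\eqref{order}}\}.
\]
This set contains $u_j$. For an isometric $k$-cycle $C$ and a vertex $w$, let $m_j$ be the number of labelings $L$ of $C$ with $w\in A_j(L)$. Put $J=\{1,\ldots,k-1\}\setminus\{3\}$ and
\[
s_C(w)=\frac{m_3}2+\sum_{j\in J}m_j .
\]
The following claim is the first-order loss mentioned in the introduction.

\begin{claim}\label{score}
Let $C$ be an isometric $k$-cycle with $k\ge7$. Every vertex $w$ satisfies $s_C(w)\le 2k-2$, and every stray $w$ of $C$ satisfies $s_C(w)\le 2k-6$.
\end{claim}

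Claim~\ref{score} and Lemma~\ref{partition} are proved in the next section.

\begin{proof}[Proof of Lemma~\ref{core}]
Choose $u_0$ uniformly from $V(G)$. Then, following~\eqref{order}, choose each $u_j$ uniformly among the vertices that have the required distances to those already chosen, and stop if there is no such vertex. A labeled isometric cycle $L$ is produced with probability $\bigl(n\prod_{j=1}^{k-1}|A_j(L)|\bigr)^{-1}$. Let $\omega(C)$ be the sum of these probabilities over the $2k$ labelings of an isometric $k$-cycle $C$. Since $\sum_C\omega(C)\le1$, we can fix $C$ with
\begin{equation}\label{light}
\omega(C)\le \frac1{p_k(n)}.
\end{equation}
Let $b$ be the number of strays of $C$, let $x=n/k$, and write $\mathbb E$ for the average over the labelings $L$ of $C$. Then
\[
\omega(C)=\mathbb E\left[\Bigl(x\cdot\frac{|A_3(L)|}2\cdot\prod_{j\in J}|A_j(L)|\Bigr)^{-1}\right].
\]
By~\eqref{light} and the concavity of the logarithm,
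\begin{equation}\label{logs}
\log p_k(n)\le \log x+\mathbb E\left[\log\frac{|A_3(L)|}2+\sum_{j\in J}\log|A_j(L)|\right].
\end{equation}
Moreover, Claim~\ref{score} gives
\begin{equation}\label{sum}
x+\mathbb E\left[\frac{|A_3(L)|}2+\sum_{j\in J}|A_j(L)|\right]
=x+\frac1{2k}\sum_{w\in V(G)}s_C(w)\le n-\frac{2b}{k}.
\end{equation}

Let $\ell=\log(1+1/q)$, and let $\Lambda(t)=\log q+\ell(t-q)$ be the affine function that agrees with $\log t$ at $q$ and $q+1$. By concavity, $\log t\le\Lambda(t)$ for all positive $t$ outside the interval $(q,q+1)$, and hence for all positive integers. For $t=q+\theta$ with $0\le\theta\le1$, Hoeffding's lemma~\cite{Hoeffding} gives
\[
\log t-\Lambda(t)=\log\left(1-\theta+\theta e^{\ell}\right)-\theta\ell\le\frac{\ell^2}8 .
\]
Indeed, as a function of $\ell$, the middle expression and its first derivative vanish at $0$, and its second derivative is at most $1/4$. So $\log t\le\Lambda(t)+\ell^2/8$ for all real $t>0$.

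There are $k$ logarithms on the right side of~\eqref{logs}, and all but the first two have integer arguments. Bounding each of them by means of $\Lambda$ and using~\eqref{sum}, we obtain
\[
\log p_k(n)\le k\log q+\ell\left(n-\frac{2b}k-kq\right)+\frac{\ell^2}4 .
\]
Since $p_k(n)=q^k(1+1/q)^{n-kq}$, this simplifies to
\[
\frac{2b\ell}k\le\frac{\ell^2}4 .
\]
Thus $b\le k\ell/8$. The last sentence of the lemma follows from $\ell\le\log 2<8/11$, from $\ell<1/q$, and from the integrality of $b$.
\end{proof}

\section{Distance calculations}

It remains to prove Claim~\ref{score} and Lemma~\ref{partition}. Both rest on the triangle inequality.

\begin{proof}[Proof of Claim~\ref{score}]
Let $C=(v_i)_{i\in\Z_k}$, and put
\[
f(i)=d(w,v_i),\qquad N=\{i\in\Z_k: f(i)=1\}.
\]
Since $C$ is isometric,
\begin{equation}\label{triangle}
f(i)\le f(j)+\|i-j\|\qquad\text{and}\qquad \|i-j\|\le f(i)+f(j).
\end{equation}
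Any two elements of $N$ are therefore at distance at most $2$. As $k\ge7$, after shifting the indices we may assume that $N$ is one of
\[
\emptyset,\qquad \{0\},\qquad \{0,1\},\qquad \{-1,1\},\qquad \{-1,0,1\}.
\]

We split $s_C(w)$ into three groups of terms. First, $m_3/2$ is the number of indices $i$ with $f(i)=3$, and $m_1$ is the number of pairs $(j,i)$ with $j\in N$, $f(i)=2$ and $\|i-j\|=3$. Hence $a:=m_3/2+m_1$ equals $\sum_{i\in\Z_k}a_i$, where
\[
a_i=\begin{cases}
1,&\text{if } f(i)=3,\\
|N\cap\{i-3,i+3\}|,&\text{if } f(i)=2,\\
0,&\text{otherwise.}
\end{cases}
\]

Second, each of $m_2$ and $m_{k-1}$ is at most the number of ordered pairs of elements of $N$ at distance $2$. Furthermore, $m_{k-1}=0$ if $w$ is a stray.

Third, let $4\le j\le k-2$, and let $L=(u_i)_{i\in\Z_k}$ be a labeling of $C$. Write $u_{j-1}=v_i$ and $u_{j-2}=v_{i+\eps}$ with $\eps=\pm1$. The pair $(i,\eps)$ determines $L$, and $w\in A_j(L)$ if and only if
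\begin{equation}\label{ray}
f\bigl(i+(t-1)\eps\bigr)=\|t\|\qquad\text{for } 1\le t\le j.
\end{equation}
Call $(i,\eps)$ a \emph{ray} if these equations hold for $1\le t\le4$, and let $\rho$ be the number of rays. Then $m_j\le\rho$. A ray satisfies $i\in N$ and $i+\eps,i+2\eps\notin N$. So there is at most one ray for each $\eps$, and $\rho\le2$.

\medskip\noindent
\emph{Case 1: $N=\emptyset$.} Only $m_3$ can be nonzero, so $s_C(w)\le k\le 2k-6$.

\medskip\noindent
\emph{Case 2: $N=\{0\}$ or $N=\{0,1\}$.} Here $m_2=m_{k-1}=0$. We show that $a\le6$, and that $a\le4$ if $\rho=2$. This gives
\[
s_C(w)\le a+(k-5)\rho\le\max\{k+1,\,2k-6\}=2k-6 .
\]

Let $N=\{0\}$. Then $a_i\le1$ for all $i$, and by~\eqref{triangle} we have $a_i=0$ unless $i\in\{\pm2,\pm3,\pm4\}$. So $a\le6$. For $k=7$ these are only four indices, so $a\le4$. For $k\ge8$ and $\rho=2$ we have $f(3)=f(-3)=4$, and again $a\le4$.

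Let $N=\{0,1\}$. By~\eqref{triangle}, $a_i=0$ unless $i\in\{-2,\pm3,\pm4\}$. For $k=7$ this gives $a=a_3+a_4+a_5\le1+2+1=4$. For $k\ge8$ every $a_i$ is at most $1$, so $a\le5$. If in addition $\rho=2$, then $(0,-1)$ is a ray, so $f(-3)=4$ and $a\le4$.

\medskip\noindent
\emph{Case 3: $N=\{-1,1\}$ or $N=\{-1,0,1\}$.} By~\eqref{triangle}, $f(0)\le2$ and $f(2)=f(-2)=2$. Also $m_2,m_{k-1}\le2$ and $a_{-1}=a_0=a_1=0$.

If $w$ is a clone, then it is a clone of $v_0$. In this case $a_i=1$ for $i\in\{\pm2,\pm3\}$ and $a_i=0$ otherwise. Hence
\[
s_C(w)\le 4+2+2+2(k-5)=2k-2.
\]

Now let $w$ be a stray, so that $m_{k-1}=0$. If $a_i=2$, then both $i-3$ and $i+3$ lie in $\{-1,0,1\}$. This forces $k=7$ and $i\in\{3,4\}$, or $k=8$ and $i=4$. Therefore $a\le(k-3)+2=k-1$.

Since $w$ is not a clone of $v_0$, there is an integer $r$ with $3\le r\le k-3$ and $f(r)\ne\|r\|$. The only possible rays are $(1,1)$ and $(-1,-1)$. The first can satisfy~\eqref{ray} only if $j<r$, and the second only if $j<k-r$. Thus
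\[
\sum_{j=4}^{k-2}m_j\le\max\{r-4,0\}+\max\{k-r-4,0\}\le k-7 .
\]
Altogether, $s_C(w)\le(k-1)+2+(k-7)=2k-6$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{partition}]
Let $C=(v_i)_{i\in\Z_k}$ be an isometric cycle with $b<k/11$ strays, and let $V_i$ be the set of clones of $v_i$. Throughout the proof, clones and strays refer to $C$. Put $h=\lfloor k/2\rfloor$. Since $k\ge 11b+1$, we have
\begin{equation}\label{room}
k-h\ge h\ge\frac{11b}2 .
\end{equation}

We begin with the distances between clones. Let $u\in V_i$ and $v\in V_{i+\delta}$, where $0\le\delta\le h$. Paths through the vertices of $C$ show that
\begin{equation}\label{upper}
d(u,v)\le\begin{cases}
2,&\text{if }\delta=0,\\
3,&\text{if }\delta=1,\\
\delta,&\text{if }\delta\ge2.
\end{cases}
\end{equation}
In the other direction, $d(u,v)\ge d(v,v_{i-1})-d(u,v_{i-1})=\|\delta+1\|-1$. This lower bound equals $\delta$ if $\delta<h$, and it equals $k-h-2$ if $\delta=h$. Consequently, for all $u\in V_i$ and $v\in V_j$,
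\begin{align}
d(u,v)\ge4\quad&\Longrightarrow\quad\|i-j\|\ge d(u,v),\label{far}\\
d(u,v)\le k-h-3\quad&\Longrightarrow\quad\|i-j\|\le d(u,v).\label{near}
\end{align}
As $k\ge7$, the implication~\eqref{near} applies to any two adjacent clones.

Call a labeling $(u_t)_{t\in\Z_k}$ of an isometric $k$-cycle \emph{aligned} if $u_t\in V_t$ whenever $u_t$ is a clone. We show that every isometric $k$-cycle $D=(u_t)_{t\in\Z_k}$ has an aligned labeling.

Suppose first that $k=7$, so that $b=0$. By~\eqref{near}, passing from $u_t$ to $u_{t+1}$ changes the index of the class by some $\eps_t\in\{-1,0,1\}$, and $\sum_t\eps_t$ is divisible by $7$. Since $d(u_t,u_{t+3})=3$, the bound~\eqref{upper} shows that $\eps_t+\eps_{t+1}+\eps_{t+2}\in\{\pm1,\pm3\}$. Adding these seven odd numbers, we see that $\sum_t\eps_t$ is odd, so it equals $\pm7$. Thus the $\eps_t$ are all equal to $1$ or all equal to $-1$, and $D$ has an aligned labeling.

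Now let $k\ge8$. Then $b\le h-4$; this is clear for $b=0$ and follows from~\eqref{room} for $b\ge1$. Since $5b<k$, some five consecutive vertices of $D$ are clones. By~\eqref{near}, the index of the class changes by at most one in each of the four steps between them. By~\eqref{far}, the first and last of these indices are at distance at least $4$. So the four changes are all $1$ or all $-1$. After relabeling $D$, we have $u_t\in V_t$ for five consecutive values of $t$. To simplify the notation, assume that these values are $0,\ldots,4$.

We continue by induction on $t$. Let $5\le t\le k-1$, suppose that $u_t\in V_i$, and assume that $u_j\in V_j$ for every clone $u_j$ with $0\le j<t$. Let $s<t$ be the largest index for which $u_s$ is a clone. Let $r\le\min\{s-1,t-4\}$ be the largest index for which $u_r$ is a clone. Both indices exist and are nonnegative. As there are only $b$ strays,
\[
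t-s\le b+1\le k-h-3\qquad\text{and}\qquad 4\le t-r\le b+4\le h.
\]
In particular, $d(u_s,u_t)=t-s$ and $d(u_r,u_t)=t-r$. By~\eqref{near}, we may represent $i$ by an integer with $2s-t\le i\le t$. By~\eqref{far},
\[
|i-r|\ge\|i-r\|\ge t-r.
\]
Since $r<s$, we have $i-r\ge 2s-t-r>-(t-r)$. It follows that $i-r\ge t-r$, and so $i=t$. This completes the induction, and $D$ has an aligned labeling.

Finally, we show that a stray $w$ has the same position in all aligned labelings that contain it. Suppose not. Then $b\ge1$, and there are aligned labelings $(u_t)$ and $(u'_t)$ with $w=u_i=u'_{i+j}$ for some $i$ and some $1\le j\le h$. There are only $b-1$ strays other than $w$, so we can choose $1\le s,t\le b$ such that $u_{i-s}$ and $u'_{i+j+t}$ are clones. These two vertices lie in $V_{i-s}$ and $V_{i+j+t}$, and they are joined by a walk of length $s+t$ through $w$. By~\eqref{room}, $s+t\le2b\le k-h-3$. Hence~\eqref{near} gives $\|j+s+t\|\le s+t$. However,~\eqref{room} also gives
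\[
s+t<j+s+t\le h+2b<k-2b\le k-(s+t),
\]
so $\|j+s+t\|>s+t$, a contradiction.

Let $W_i$ consist of $V_i$ and of the strays that have position $i$ in some aligned labeling, and add all remaining strays to $W_0$. These sets partition $V(G)$, and every aligned labeling $(u_i)_{i\in\Z_k}$ satisfies $u_i\in W_i$ for all $i$.
\end{proof}

\end{document}
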